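\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Talagrand's correlation inequality\\
for FKG measures and Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Talagrand's lower bound on the covariance of two increasing
functions from product measures to measures satisfying the FKG lattice
condition. For dependent variables there are two natural notions of influence.
For the pivotal influences, Talagrand's inequality holds for every FKG measure
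with a universal constant. For the larger influences $\Cov(f,\sigma_i)$ we
prove it with one extra logarithm, and with a constant proportional to the
largest susceptibility attained in an external field. We show that a bound on
the susceptibility of the measure itself does not suffice in general.
It does suffice for zero-field Ising ferromagnets, on any graph and at any
temperature, and there the dependence on the susceptibility is optimal for
every ferromagnet. The main tool is a stationary Markov chain driven
monotonically by Gaussian noise, to which Talagrand's theorem is applied
once for each time lag.
\end{abstract}

\section{Introduction}

Once two increasing functions of a family of random variables are known to be
positively correlated, one would like to know how large the correlation must
be. Positivity was proven for independent variables by Harris \cite{Harris}.
Fortuin, Kasteleyn and Ginibre \cite{FKG} extended it to probability measures
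$\mu$ on $\Omega=\{-1,1\}^n$ that satisfy
\begin{equation}\label{eq.lattice}
 \mu(\sigma\vee\sigma')\,\mu(\sigma\wedge\sigma')
 \;\ge\;\mu(\sigma)\,\mu(\sigma')
 \qquad\text{for all }\sigma,\sigma'\in\Omega .
\end{equation}
We call a strictly positive measure of this kind an \emph{FKG measure}.
Ising ferromagnets and random-cluster measures with $q\ge1$ are the principal
examples. ``Increasing'' is always meant in the weak sense.

For the uniform measure, the quantitative question was answered in 1996 by
Talagrand \cite{Talagrand}. He proved that increasing sets $A,B$ satisfy
$\Cov(\one_A,\one_B)\ge cW/\log(e/W)$, where $c>0$ is universal and
$W=\sum_i\E[\one_A\sigma_i]\,\E[\one_B\sigma_i]$ measures the extent to which
the same variables influence both sets. It will be convenient to turn this
around. For $0\le x\le1$ put
\[
 \psi(x)=x\log(e/x),\qquad \psi_2(x)=x\log^2(e/x),
\]
with value $0$ at $x=0$. Distinguishing whether or not $W$ exceeds the
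covariance, one gets:

\begin{theorem}[Talagrand]\label{thm.tal}
There is a universal constant $K$ such that, for the uniform measure on
$\{-1,1\}^n$ and all increasing sets $A,B$,
\[
 \sum_{i=1}^n\E[\one_A\sigma_i]\,\E[\one_B\sigma_i]
 \;\le\;K\,\psi\bigl(\Cov(\one_A,\one_B)\bigr).
\]
\end{theorem}

The letter $K$ keeps this meaning throughout. The logarithm cannot be removed
\cite{Talagrand}. The theorem has been carried over to biased product measures
by Keller \cite{Keller} and to Gauss space by Keller, Mossel and Sen
\cite{KMS}, and it has been refined by Kalai, Keller and Mossel \cite{KKM} and
by Eldan \cite{Eldan22}. De, Nadimpalli and Servedio \cite{DNS} found a
general method that gives bounds with $\psi_2$ in place of $\psi$, notably for
finite product spaces and for Royen's Gaussian correlation inequality.

All of these results concern independent variables. Two other basic theorems on
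influences do have versions for FKG measures: the Kahn--Kalai--Linial theorem
was extended by Graham and Grimmett \cite{GG}, and the
O'Donnell--Saks--Schramm--Servedio inequality by Duminil-Copin, Raoufi and
Tassion \cite{DRT}. To our knowledge the corresponding problem for
Theorem~\ref{thm.tal}, that of a quantitative FKG inequality, has remained
open. Our aim here is to supply such an inequality. There are two versions,
because the influence of a variable can be measured with the other variables
either frozen or free to respond.

\subsection{Pivotal influences}

The first choice leads to the \emph{pivotal influence}
\[
 I_i(f)\;=\;\E\,\Cov\bigl(f,\sigma_i\bigm|(\sigma_j)_{j\ne i}\bigr).
\]
For the uniform measure it equals $\E[f\sigma_i]$. With this definition no
hypothesis beyond \eqref{eq.lattice} is required.

\begin{theorem}\label{thm.piv}
For every FKG measure and all increasing $f,g\colon\Omega\to[0,1]$,
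\[
 \sum_{i=1}^n I_i(f)\,I_i(g)\;\le\;9K\,\psi\bigl(\Cov(f,g)\bigr).
\]
\end{theorem}

For instance, in the random-cluster model with parameters $0<p<1$ and $q\ge1$,
the influence $I_e(\one_A)$ of an edge $e$ on an increasing event $A$ is at
least $2p(1-p)/q$ times the probability that $e$ is pivotal for $A$.

Theorem~\ref{thm.piv} is the easy half of the story. It takes no account of the
correlation transmitted by the measure: if $f$ and $g$ depend on disjoint sets
of variables, its left-hand side is zero.

\subsection{Responses}

The second choice leads to the \emph{response}
\[
 R_i(f)\;=\;\Cov(f,\sigma_i),
\]
which is, up to normalization, the conditional influence of \cite{GG}. For
increasing $f$ we have $R_i(f)\ge I_i(f)\ge0$. To explain the name, define for
$y\in\R^n$ the measure in the external field $y$,
\[
 \mu_y(\sigma)\;=\;\frac{e^{y\cdot\sigma}\mu(\sigma)}{\E\,e^{y\cdot\sigma}},
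\]
and write $\E_y$, $\Var_y$, $\Cov_y$ for its moments. Then $R_i(f)$ is the
derivative of $\E_yf$ with respect to $y_i$ at $y=0$.

The sum $\sum_iR_i(f)R_i(g)$ can be of order $n$, so it must be normalized. The
obvious candidate for the normalizing factor is the \emph{susceptibility}
$\chi(\mu)$, the largest eigenvalue of the covariance matrix of $\sigma$. This
candidate fails, whatever function one puts in place of $\psi$:

\begin{proposition}\label{prop.counter}
There is a sequence of FKG measures with $\chi(\mu)<3$, and of increasing
$\{0,1\}$-valued functions $f,g$, along which
\[
 \sum_iR_i(f)R_i(g)\to e^{-2}\qquad\text{and}\qquad\Cov(f,g)\to0 .
\]
\end{proposition}

The remedy is to control the susceptibility in external fields as well. Our
main result is the following.

\begin{theorem}\label{thm.main}
Let $\mu$ be an FKG measure, and let $\lambda_1,\dots,\lambda_n\ge0$ be such that
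\begin{equation}\label{eq.hyp}
 \Var_y\Bigl(\sum_i\sqrt{\lambda_i}\,v_i\sigma_i\Bigr)\;\le\;\sum_iv_i^2
 \qquad\text{for all }y,v\in\R^n .
\end{equation}
Then, for all increasing $f,g\colon\Omega\to[0,1]$,
\[
 \sum_{i=1}^n\lambda_i\,R_i(f)\,R_i(g)\;\le\;6eK\,\psi_2\bigl(\Cov(f,g)\bigr).
\]
In particular, one may take $\lambda_i=1/\sup_y\chi(\mu_y)$ for all $i$.
\end{theorem}

There is also a version that refers to $\mu$ alone. Let $\Pi_i$ be conditional
expectation given $(\sigma_j)_{j\ne i}$, so that $S=\Pi_1\cdots\Pi_n$ describes
one sweep of the heat-bath dynamics. Let $\|S\|_0$ be its norm on the mean-zero
functions in $L^2(\mu)$, and let $\tau=1/(1-\|S\|_0)$ be the associated
relaxation time.

\begin{theorem}\label{thm.sweep}
For every FKG measure and all increasing $f,g\colon\Omega\to[0,1]$,
\[
 \sum_{i=1}^nR_i(f)\,R_i(g)\;\le\;54K\,\tau\,\psi_2\bigl(\Cov(f,g)\bigr).
\]
\end{theorem}

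\subsection{Ising ferromagnets}

Now let $\mu(\sigma)\propto\exp\bigl(\sum_{i<j}J_{ij}\sigma_i\sigma_j\bigr)$
with all $J_{ij}\ge0$. For a nonempty set $A$ of sites, let $\chi_A$ be the
largest eigenvalue of the matrix $(\E\,\sigma_i\sigma_j)_{i,j\in A}$. An
inequality of Ding, Song and Sun \cite{DSS} reduces \eqref{eq.hyp} to the case
$y=0$, and we obtain:

\begin{corollary}\label{cor.ising}
Consider any zero-field Ising ferromagnet and any nonempty set $A$ of sites.
\begin{itemize}
\item[(a)] For all increasing $f,g\colon\Omega\to[0,1]$,
\[
 \sum_{i\in A}R_i(f)\,R_i(g)\;\le\;6eK\,\chi_A\,\psi_2\bigl(\Cov(f,g)\bigr).
\]
\item[(b)] There is an increasing $f\colon\Omega\to\{0,1\}$ with
$\sum_{i\in A}R_i(f)^2\ge\chi_A/12$.
\end{itemize}
\end{corollary}

Since $\psi_2$ is bounded, part (b) says that the factor $\chi_A$ in (a) is
optimal up to a universal constant, for every ferromagnet and every $A$. The
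functions $f$ and $g$ may depend on spins outside $A$. Moreover, nothing is
assumed about the temperature, so for finite $A$ and local $f,g$ the inequality
passes to infinite-volume limits of such models, including critical ones.

In the presence of symmetry, the only trace left of the model is the variance
of the magnetization $M=\sum_i\sigma_i$.

\begin{corollary}\label{cor.trans}
Suppose that a zero-field Ising ferromagnet and two increasing functions
$f,g\colon\Omega\to[0,1]$ are invariant under a group acting transitively on
the sites. Then
\[
 \frac{\Cov(f,M)\,\Cov(g,M)}{\Var M}\;\le\;6eK\,\psi_2\bigl(\Cov(f,g)\bigr).
\]
\end{corollary}

Thus two invariant increasing events, each having covariance at least $\delta$
with the normalized magnetization, have covariance at least $c(\delta)>0$ with
each other, uniformly in the graph and the temperature.

\subsection{Discussion}

For independent variables the centered spins are eigenfunctions of the noise
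semigroup, so that the sum of products of influences is the first term in an
orthogonal expansion of the covariance. No such expansion is available for a
general FKG measure. We can, however, write $\sigma$ as an increasing function
of independent Gaussian variables by sampling one spin at a time, as is done
with uniform variables in \cite{GG,DRT}. This proves Theorem~\ref{thm.piv},
but the influences of the Gaussian variables are in general much smaller than
the responses.

To recover the responses, we drive a stationary Markov chain monotonically by
Gaussian noise. Then $R_i(f)$ is controlled by the sum, over all past times, of
the influences of the noise injected at site $i$. The quantity
$\sum_iR_i(f)R_i(g)$ becomes a sum over pairs of times. Each diagonal of this
double sum can be estimated by applying Theorem~\ref{thm.tal} to $f$ and $g$
observed with a suitable time lag, and the FKG inequality shows that the lag
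can only decrease their covariance.

The number of diagonals that matter is logarithmic, and this is the source of
the second logarithm in $\psi_2$. One logarithm is needed already for the
uniform measure. We have not been able to decide whether the other is.

\begin{question}
Do Theorems~\ref{thm.main} and \ref{thm.sweep} hold, with other constants,
when $\psi_2$ is replaced by $\psi$?
\end{question}

\subsection{Plan of this paper}

Section~\ref{sec.gauss} sets up the Gaussian representation and contains the
proof of Theorem~\ref{thm.piv}. Section~\ref{sec.chains} carries out the
summation over time lags for a general monotone chain. In
Section~\ref{sec.two} we apply this to two particular chains, obtaining
Theorems~\ref{thm.main} and \ref{thm.sweep}. Section~\ref{sec.appl} treats the
Ising model and the counterexample.

\section{Increasing functions of Gaussian variables}\label{sec.gauss}

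\subsection{Talagrand's inequality in Gauss space}

The following form of Theorem~\ref{thm.tal} is due to Keller, Mossel and Sen
\cite{KMS}. We include the short deduction because our functions will not be
smooth.

\begin{lemma}\label{lem.gauss}
Let $\xi$ be a standard Gaussian vector in $\R^m$, and let
$F,G\colon\R^m\to[0,1]$ be increasing Borel functions. Then
\begin{equation}\label{eq.gauss}
 \sum_{j=1}^m\E[F(\xi)\xi_j]\;\E[G(\xi)\xi_j]
 \;\le\;K\,\psi\bigl(\Cov(F(\xi),G(\xi))\bigr),
\end{equation}
and every factor on the left is nonnegative.
\end{lemma}

\begin{proof}
Nonnegativity follows by conditioning on the coordinates other than $\xi_j$.

Theorem~\ref{thm.tal} extends to increasing functions with values in $[0,1]$.
Indeed, write each function as the integral of the indicators of its level
sets, and use bilinearity together with the concavity of $\psi$.

Now take independent uniform signs $\varepsilon_{jk}$, for $j\le m$ and
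$k\le r$, and put $\xi_j^{(r)}=r^{-1/2}\sum_k\varepsilon_{jk}$. The functions
$F_r=F(\xi^{(r)})$ and $G_r=G(\xi^{(r)})$ are increasing in the signs, and by
symmetry
\[
 \sum_{k=1}^r\E[F_r\varepsilon_{jk}]\,\E[G_r\varepsilon_{jk}]
 \;=\;\E[F_r\xi_j^{(r)}]\;\E[G_r\xi_j^{(r)}].
\]
Hence \eqref{eq.gauss} holds with $\xi^{(r)}$ in place of $\xi$. An increasing
function on $\R^m$ is continuous at every point where it is continuous in the
direction $(1,\dots,1)$, and therefore almost everywhere. Since the variables
$\xi_j^{(r)}$ are bounded in $L^2$, the central limit theorem allows us to let
$r\to\infty$.
\end{proof}

For $0<p<1$, let $\theta(p)$ be the number that a standard Gaussian variable
exceeds with probability $p$. Put $s(p,z)=+1$ if $z>\theta(p)$ and $s(p,z)=-1$
otherwise. The function $s$ is increasing in both arguments.

\begin{lemma}\label{lem.threshold}
Let $\zeta$ be a standard Gaussian variable, let $s=s(p,\zeta)$, and let
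$h\colon\{-1,1\}\to\R$ be increasing. Then
$\E[h(s)\zeta]\ge\frac13\Cov(h(s),s)$.
\end{lemma}

\begin{proof}
Put $D=h(1)-h(-1)\ge0$ and $U(p)=(2\pi)^{-1/2}e^{-\theta(p)^2/2}$. Then
$\E[h(s)\zeta]=U(p)D$, while $\Cov(h(s),s)=2p(1-p)D$. The function $U$ is
concave, since $U''=-1/U$. It tends to $0$ at both endpoints and equals
$(2\pi)^{-1/2}$ at $p=\frac12$. Consequently
$U(p)\ge\sqrt{2/\pi}\,\min(p,1-p)\ge\frac23\,p(1-p)$.
\end{proof}

\subsection{Representation of FKG measures}

Condition \eqref{eq.lattice} is preserved when we pass from $\mu$ to $\mu_y$,
and when we condition on the values of any set of spins. So increasing
functions have nonnegative covariance in all the resulting measures \cite{FKG}.
It follows that, for $i\notin B$, the conditional probability
\begin{equation}\label{eq.cond}
 \mu_y\bigl(\sigma_i=1\bigm|(\sigma_j)_{j\in B}\bigr)
\end{equation}
is increasing in $y$ and in $(\sigma_j)_{j\in B}$. The first assertion holds
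because its derivatives in $y$ are conditional covariances of increasing
functions. The second holds because $\sigma_i$ and $\sigma_j$ are positively
correlated given the spins in $B\setminus\{j\}$.

\begin{lemma}\label{lem.rep}
There is an increasing Borel map $\Phi\colon\R^n\times\R^n\to\Omega$ such that,
for every $y$ and for a standard Gaussian vector $\xi$, the configuration
$\Phi(y,\xi)$ has law $\mu_y$.
\end{lemma}

\begin{proof}
Let $p_i(y;\sigma_1,\dots,\sigma_{i-1})$ be the probability \eqref{eq.cond}
with $B=\{1,\dots,i-1\}$, and define $\sigma=\Phi(y,\xi)$ recursively by
\begin{equation}\label{eq.seq}
 \sigma_i\;=\;s\bigl(p_i(y;\sigma_1,\dots,\sigma_{i-1}),\,\xi_i\bigr).
\end{equation}
The law is $\mu_y$ by construction, and monotonicity follows by induction
on $i$.
\end{proof}

In the same way, let $q_i(\sigma)$ be the probability \eqref{eq.cond} with
$y=0$ and $B=\{j:j\ne i\}$. Replacing $\sigma_i$ by $s(q_i(\sigma),\zeta)$ is an
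increasing function of $(\sigma,\zeta)$. For standard Gaussian $\zeta$ its
transition operator is $\Pi_i$. In particular, $\Pi_i$ maps increasing
functions to increasing functions.

\begin{proof}[Proof of Theorem~\ref{thm.piv}]
Let $\sigma=\Phi(0,\xi)$. By \eqref{eq.seq},
\[
 \E[f(\sigma)\mid\xi_1,\dots,\xi_i]\;=\;\E[f\mid\sigma_1,\dots,\sigma_i],
\]
and the right-hand side is increasing in $\sigma_i$. Write $\sigma_{<i}$ for
$(\sigma_1,\dots,\sigma_{i-1})$. Applying Lemma~\ref{lem.threshold}
conditionally on $\xi_1,\dots,\xi_{i-1}$, and then the law of total covariance,
we find
\begin{align*}
 3\,\E[f(\sigma)\xi_i]&\;\ge\;\E\,\Cov(f,\sigma_i\mid\sigma_{<i})\\
 &\;=\;I_i(f)+\E\,\Cov(\Pi_if,\Pi_i\sigma_i\mid\sigma_{<i})\;\ge\;I_i(f)\;\ge\;0 .
\end{align*}
The same holds for $g$. Now apply Lemma~\ref{lem.gauss} to $f(\Phi(0,\cdot))$
and $g(\Phi(0,\cdot))$.
\end{proof}

\section{Monotone Markov chains}\label{sec.chains}

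Let $\mu$ be an FKG measure, let $m\ge n$, and let
$\Psi\colon\Omega\times\R^m\to\Omega$ be an increasing Borel map. Suppose that
$\Psi(X,\xi)$ has law $\mu$ whenever $X$ has law $\mu$ and $\xi$ is an
independent standard Gaussian vector. The transition operator
\[
 (Ph)(\sigma)\;=\;\E\,h(\Psi(\sigma,\xi))
\]
then preserves means and maps increasing functions to increasing functions.
We do not assume reversibility.

\begin{proposition}\label{prop.chain}
Let $\kappa_1,\dots,\kappa_n\ge0$ and $0<\gamma\le1$, and suppose that:
\begin{itemize}
\item[(a)] $\E[h(\Psi(X,\xi))\,\xi_i]\ge\sqrt{\kappa_i}\,\Cov(h-Ph,\sigma_i)$
 for all increasing $h$ and all $i\le n$;
\item[(b)] $\Cov(Ph,h')\le\Cov(h,h')$ for all increasing $h,h'$;
\item[(c)] $\|Ph\|_2\le(1-\gamma)\|h\|_2$ for all $h\in L^2(\mu)$ of mean zero.
\end{itemize}
Then, for all increasing $f,g\colon\Omega\to[0,1]$,
\[
 \sum_{i=1}^n\kappa_i\,R_i(f)\,R_i(g)\;\le\;\frac{6K}{\gamma}\,
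 \psi_2\bigl(\Cov(f,g)\bigr).
\]
\end{proposition}

\begin{proof}
Put $C=\Cov(f,g)$, and for $k\ge0$ define
\[
 a_k(i)=\Cov(P^kf-P^{k+1}f,\sigma_i),\qquad
 b_k(i)=\Cov(P^kg-P^{k+1}g,\sigma_i).
\]
These numbers are nonnegative by (b). By (c), the functions $P^kf$ and $P^kg$
converge to constants, so
\begin{equation}\label{eq.telescope}
 R_i(f)=\sum_{k\ge0}a_k(i),\qquad R_i(g)=\sum_{k\ge0}b_k(i).
\end{equation}

Fix integers $T>u\ge0$. Take independent standard Gaussian vectors
$\xi^0\in\R^n$ and $\xi^1,\dots,\xi^T\in\R^m$, and set
\[
 X_0=\Phi(0,\xi^0),\qquad X_t=\Psi(X_{t-1},\xi^t)\quad(1\le t\le T).
\]
This is a stationary Markov chain. The variables $F=f(X_T)$ and
$G=g(X_{T-u})$ are increasing functions of $(\xi^0,\dots,\xi^T)$ with values in
$[0,1]$. Their covariance is $\Cov(P^uf,g)$, and by (b) and (c),
\begin{equation}\label{eq.lag}
 0\;\le\;\Cov(F,G)\;\le\;\min(C,e^{-\gamma u}).
\end{equation}

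For $1\le t\le T-u$ and $i\le n$, the Markov property and (a) give
\[
 \E[F\xi_i^t]\;=\;\E\bigl[(P^{T-t}f)(X_t)\,\xi_i^t\bigr]
 \;\ge\;\sqrt{\kappa_i}\,a_{T-t}(i),
\]
and likewise $\E[G\xi_i^t]\ge\sqrt{\kappa_i}\,b_{T-u-t}(i)$. Apply
Lemma~\ref{lem.gauss} to $F$ and $G$, keep only the terms belonging to these
coordinates, and let $T\to\infty$. As $\psi$ is increasing on $[0,1]$,
\eqref{eq.lag} yields
\begin{equation}\label{eq.diagonal}
 \sum_{i=1}^n\kappa_i\sum_{k\ge0}a_{k+u}(i)\,b_k(i)
 \;\le\;K\,\psi\bigl(\min(C,e^{-\gamma u})\bigr).
\end{equation}
The same bound holds with $a$ and $b$ interchanged. Every product
$a_k(i)b_l(i)$ occurs in at least one of these two families of sums. Hence, by
\eqref{eq.telescope},
\begin{equation}\label{eq.sumlags}
 \sum_{i=1}^n\kappa_iR_i(f)R_i(g)
 \;\le\;2K\sum_{u\ge0}\psi\bigl(\min(C,e^{-\gamma u})\bigr).
\end{equation}

If $C=0$ we are done. Otherwise put $\ell=\log(1/C)$. The summand in
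\eqref{eq.sumlags} is nonincreasing in $u$, so the sum is at most
\begin{align*}
 \psi(C)+\frac1\gamma\int_0^\infty\psi\bigl(\min(C,e^{-x})\bigr)\,dx
 &\;=\;C(1+\ell)+\frac{C\ell(1+\ell)+C(2+\ell)}{\gamma}\\
 &\;\le\;\frac{3C(1+\ell)^2}{\gamma}\;=\;\frac{3\psi_2(C)}{\gamma}.
 \qedhere
\end{align*}
\end{proof}

\noindent{\bf Remark.}
The single diagonal $u=0$ in \eqref{eq.diagonal} is bounded by $K\psi(C)$, and
this needs only (a) and (b). The gap $\gamma$ and the second logarithm enter
only when the diagonals are added up.

\section{Two chains}\label{sec.two}

\subsection{Resampling from a noisy observation:
Proof of Theorem~\ref{thm.main}}

We observe the spins through Gaussian noise and then resample them from their
conditional law. This is the Gibbs sampler of Lee, Shen and Tian \cite{LST},
studied for spin systems by Chen and Eldan \cite{CE}.

Let $\Lambda$ be the diagonal matrix with entries $\lambda_i$. Let $X$ have law
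$\mu$, let $\zeta$ be an independent standard Gaussian vector in $\R^n$, and put
\[
 Y\;=\;\Lambda X+\Lambda^{1/2}\zeta .
\]
Since $\sigma_i^2=1$, Bayes' formula shows that the conditional law of $X$
given $Y$ is $\mu_Y$. The next lemma says that the observation leaves a fixed
fraction of every variance unexplained. It is the approximate conservation of
variance familiar from stochastic localization \cite{Eldan13,CE}.

\begin{lemma}\label{lem.var}
Under \eqref{eq.hyp}, every $h\colon\Omega\to\R$ satisfies
$\E\,\Var_Yh\ge e^{-1}\Var h$.
\end{lemma}

\begin{proof}
Write $\eta=\Lambda^{1/2}\sigma$, and note that $|\eta|^2$ does not depend on
$\sigma$. For $t\ge0$ and $w\in\R^n$, define
\[
 Z(t,w)=\sum_\sigma\mu(\sigma)\,e^{w\cdot\eta-t|\eta|^2/2},\qquad
 H(t,w)=\sum_\sigma\mu(\sigma)\,h(\sigma)\,e^{w\cdot\eta-t|\eta|^2/2}.
\]
With $y=\Lambda^{1/2}w$, we have $H/Z=\E_yh$ and
$\nabla_w(H/Z)=\Cov_y(h,\eta)$. Both $Z$ and $H$ are annihilated by
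$\partial_t+\frac12\Delta_w$, and therefore
\begin{equation}\label{eq.heat}
 \Bigl(\partial_t+\tfrac12\Delta_w\Bigr)\frac{H^2}{Z}
 \;=\;Z\,\bigl|\nabla_w(H/Z)\bigr|^2 .
\end{equation}

Let $B$ be a standard Brownian motion in $\R^n$, independent of $X$. The vector
$W_t=t\Lambda^{1/2}X+B_t$ has density $Z(t,\cdot)$ with respect to the law of
$B_t$. Put $Y_t=\Lambda^{1/2}W_t$, so that $Y_1$ has the law of $Y$, and let
\[
 V(t)\;=\;\E\,\Var_{Y_t}h\;=\;\E h^2-\E\bigl[(H^2/Z)(t,B_t)\bigr].
\]
All the functions involved grow at most exponentially in $w$, so
\eqref{eq.heat} gives $V'(t)=-\E\,|\Cov_{Y_t}(h,\eta)|^2$. For any unit vector
$v$, the Schwarz inequality and \eqref{eq.hyp} give
$\Cov_y(h,v\cdot\eta)^2\le\Var_yh$. Hence $V'\ge-V$, and
$V(1)\ge e^{-1}V(0)=e^{-1}\Var h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Take $m=2n$, write $\xi=(\zeta,\xi')$, and define
\[
 \Psi(\sigma,\xi)\;=\;\Phi\bigl(\Lambda\sigma+\Lambda^{1/2}\zeta,\;\xi'\bigr).
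\]
This map is increasing by Lemma~\ref{lem.rep}. Given $Y$, the configurations
$X$ and $\Psi(X,\xi)$ are independent with common law $\mu_Y$. So $\mu$ is
stationary, and
\[
 \E[(Ph)\,h']\;=\;\E\bigl[(\E_Yh)(\E_Yh')\bigr]
\]
for all $h,h'$. In particular, $P$ is self-adjoint and positive-semidefinite,
and
\begin{equation}\label{eq.dirichlet}
 \Cov(h-Ph,h')\;=\;\E\,\Cov_Y(h,h').
\end{equation}

We check the hypotheses of Proposition~\ref{prop.chain}. Gaussian integration
by parts and \eqref{eq.dirichlet} give
\begin{align*}
 \E[h(\Psi(X,\xi))\,\zeta_i]\;=\;\E[(\E_Yh)\,\zeta_i]
 &\;=\;\sqrt{\lambda_i}\;\E\,\Cov_Y(h,\sigma_i)\\
 &\;=\;\sqrt{\lambda_i}\;\Cov(h-Ph,\sigma_i),
\end{align*}
which is (a) with $\kappa_i=\lambda_i$. Hypothesis (b) follows from
\eqref{eq.dirichlet} and the FKG inequality for $\mu_Y$. Finally,
\eqref{eq.dirichlet} and Lemma~\ref{lem.var} show that the spectrum of $P$ on
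mean-zero functions lies in $[0,1-e^{-1}]$. This is (c) with $\gamma=e^{-1}$.
\end{proof}

\subsection{The heat-bath sweep: Proof of Theorem~\ref{thm.sweep}}

Take $m=n$. Let $\Psi(\sigma,\xi)$ be the result of updating the sites
$1,\dots,n$ in this order, where the update at $i$ replaces the $i$th spin of
the current configuration $\sigma'$ by $s(q_i(\sigma'),\xi_i)$. This map is
increasing, each update preserves $\mu$, and $P=S$.

The operators $\Pi_i$ are orthogonal projections whose ranges have only the
constants in common. Hence $\|S\|_0<1$, and hypothesis (c) of
Proposition~\ref{prop.chain} holds with $\gamma=1/\tau$.

Let $h$ be increasing, and put $h_j=\Pi_{j+1}\cdots\Pi_nh$, so that $h_n=h$ and
$h_0=Sh$. Each $h_j$ is increasing, and for any $h'$ we have
\begin{equation}\label{eq.sweep}
 \Cov(h-Sh,h')\;=\;\sum_{j=1}^n\Cov(h_j-\Pi_jh_j,h')
 \;=\;\sum_{j=1}^n\E\,\Cov\bigl(h_j,h'\bigm|(\sigma_l)_{l\ne j}\bigr).
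\end{equation}
If $h'$ is increasing, all these terms are nonnegative, which proves (b). If
$h'=\sigma_i$, only the term $j=i$ survives, so that
$\Cov(h-Sh,\sigma_i)=I_i(h_i)$.

Just before the update at $i$, the configuration has law $\mu$ and is
independent of $\xi_i$. Just after it, the conditional expectation of
$h(\Psi(X,\xi))$ is $h_i$ evaluated at the current configuration.
Lemma~\ref{lem.threshold} therefore gives
\[
 \E[h(\Psi(X,\xi))\,\xi_i]\;\ge\;\tfrac13I_i(h_i)
 \;=\;\tfrac13\Cov(h-Sh,\sigma_i).
\]
This is (a) with $\kappa_i=\frac19$, and the theorem follows. \qed

\section{Application to the Ising model, and a counterexample}
\label{sec.appl}

\subsection{Proof of Corollaries~\ref{cor.ising} and \ref{cor.trans}}

We need two facts about a zero-field Ising ferromagnet $\mu$. The first is the
inequality of Ding, Song and Sun \cite{DSS}: for all sites $i,j$ and all
$y\in\R^n$, with no restriction on the signs of the $y_l$,
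\begin{equation}\label{eq.dss}
 \Cov_y(\sigma_i,\sigma_j)\;\le\;\E\,\sigma_i\sigma_j .
\end{equation}
The second is Lebowitz's inequality \cite{Lebowitz}, which states that all
fourth cumulants of the spins are nonpositive. It implies that
\begin{equation}\label{eq.leb}
 \E(v\cdot\sigma)^4\;\le\;3\bigl(\E(v\cdot\sigma)^2\bigr)^2
 \qquad\text{for all }v\in[0,\infty)^n .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor.ising}]
(a) The left-hand side of \eqref{eq.dss} is nonnegative by the FKG inequality.
So for all $y$ and $v$,
\[
 \Var_y\Bigl(\sum_{i\in A}v_i\sigma_i\Bigr)
 \;\le\;\sum_{i,j\in A}|v_i|\,|v_j|\;\E\,\sigma_i\sigma_j
 \;\le\;\chi_A\sum_{i\in A}v_i^2 .
\]
Thus \eqref{eq.hyp} holds with $\lambda_i=1/\chi_A$ for $i\in A$ and
$\lambda_i=0$ otherwise, and Theorem~\ref{thm.main} applies.

(b) By the Perron--Frobenius theorem, there is a nonnegative unit vector $v$
supported on $A$ such that $L=v\cdot\sigma$ has $\E L^2=\chi_A$. Let $f$ be the
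indicator of $\{L>0\}$. Since $L$ is symmetric, $\Cov(f,L)=\frac12\E|L|$.
H\"older's inequality $\E L^2\le(\E|L|)^{2/3}(\E L^4)^{1/3}$ and \eqref{eq.leb}
give $(\E|L|)^2\ge\chi_A/3$. Therefore
\[
 \sum_{i\in A}R_i(f)^2\;\ge\;\Cov(f,L)^2\;\ge\;\chi_A/12 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.trans}]
Let $A$ be the set of all sites. By invariance, $R_i(f)=\Cov(f,M)/n$, and
similarly for $g$. The matrix $(\E\,\sigma_i\sigma_j)$ has nonnegative entries
and constant row sums, so $\chi_A=(\Var M)/n$. Now use
Corollary~\ref{cor.ising}(a).
\end{proof}

\subsection{Proof of Proposition~\ref{prop.counter}}

Let $k\ge3$, and let $\nu$ be the following law on $\{-1,1\}^k$. With
probability $1/k$ all spins are $+1$; with probability $1/k$ all are $-1$; and
otherwise they are independent and uniform. This is an FKG measure. Indeed,
\eqref{eq.lattice} is trivial for comparable configurations, and two
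incomparable configurations are both nonconstant and so both have the minimal
weight.

Let $\mu$ be the law of $k$ independent blocks, each distributed according to
$\nu$, so that $n=k^2$. The spins have mean zero, and two distinct spins in the
same block have covariance $2/k$. Hence $\chi(\mu)=1+2(k-1)/k<3$.

Let $f$ be the indicator that some block is identically $+1$, and let $g$ be the
indicator that no block is identically $-1$. Both functions are increasing. A
given block is identically $+1$ with probability
$\rho=1/k+(1-2/k)2^{-k}$, and identically $-1$ with the same probability. By
the independence of the blocks, $R_i(f)=R_i(g)=\rho(1-\rho)^{k-1}$ for every
$i$. As $k\to\infty$ we therefore have
\[
 \sum_iR_i(f)R_i(g)\;=\;k^2\rho^2(1-\rho)^{2k-2}\;\longrightarrow\;e^{-2},
\]
whereas
\[
 \Cov(f,g)\;=\;(1-\rho)^{2k}-(1-2\rho)^k\;\le\;k\rho^2\;\longrightarrow\;0 .
\]
\qed

\medskip
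\noindent{\bf Remark.}
In this example $\mu$, $f$ and $g$ are invariant under a transitive group, and
$\mu$ is invariant under the global spin flip. So Corollary~\ref{cor.trans} is
not a consequence of symmetry and the lattice condition alone. Some further
property of the Ising model, such as \eqref{eq.dss}, has to enter.

\end{document}
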